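\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=1in, right=1in]{geometry}
\usepackage[round]{natbib}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ex}{{\rm e}}
\newcommand{\ri}{{\rm i}}
\newcommand{\dd}{{\,\rm d}}
\newcommand{\Sy}{{\mathcal S}}
\newcommand{\la}{\lessapprox}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Smoothing of the electromagnetic field in the 3D relativistic Vlasov--Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the electromagnetic field generated by a relativistic collisionless plasma in $\R^3$ has fractional derivatives in $L^2$, for every initial condition with finite energy and bounded distribution function. Earlier results of this kind, due to Bouchut, Golse, \& Pallard and to Besse \& Bechouche, assume a higher integrability of the kinetic energy density that is not known to hold.

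First we show that the global weak solutions constructed by Rein have bounded energy flux through light cones and null planes. For any weak solution with this property we then count close encounters between fast particles, and deduce that the electrostatic part of the field lies in $L^2(0,T;H^s)$ for all $s<1/2$.

Finally we use this bound to estimate the increments of the momentum along trajectories, and prove that
$$
(E,B)-(E,B)_{\rm free}\in C([0,T];H^s(\R^3))\qquad\mbox{for every}\quad s<1/24,
$$
where $(E,B)_{\rm free}$ is the vacuum evolution of the divergence-free part of the initial field. The initial field need only belong to $L^2$.
\end{abstract}

\section{Introduction}

The relativistic Vlasov--Maxwell system
\begin{equation}\label{RVM}
\begin{gathered}
\partial_tf+v\cdot\nabla_xf+(E+v\times B)\cdot\nabla_pf=0,\\
\partial_tE=\nabla\times B-j,\qquad\partial_tB=-\nabla\times E,\qquad\nabla\cdot E=\rho,\qquad\nabla\cdot B=0
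\end{gathered}
\end{equation}
describes charged particles with distribution function $f(t,x,p)\ge0$, $x,p\in\R^3$, moving in their own electromagnetic field. Here
$$
p^0=\sqrt{1+|p|^2},\qquad v=p/p^0,\qquad\rho=\int f\dd p,\qquad j=\int vf\dd p.
$$
For general data the basic a priori bounds are those on $\|f\|_{L^\infty}$ and on the integral of the energy density
$$
e=\int p^0f\dd p+\tfrac12(|E|^2+|B|^2).
$$
They place $(E,B)$ in $L^2$ and $j$ in $L^{4/3}\subset H^{-3/4}$. A current with so little regularity need not even radiate a field of finite energy. The question that we address is whether the field radiated by the plasma is nevertheless \emph{smoother} than $L^2$.

Global weak solutions of \eqref{RVM} were first obtained by \citet{DL}, and \citet{Rein} gave a simpler construction, for bounded $f$, by smoothing the current. In both constructions the fields are found as weak limits in $L^2$.

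The regularity question was taken up by \citet{BGP}. They observed that a gain of derivatives is possible because particles travel more slowly than light, a mechanism that they called nonresonant smoothing. It degenerates at large momentum, and so they assumed that
\begin{equation}\label{extra}
\int p^0f\dd p\in L^r_{\rm loc}\qquad\mbox{for some}\quad r\in(3/2,2].
\end{equation}
For initial fields in $H^1_{\rm loc}$ they obtained $(E,B)\in H^s_{\rm loc}$ when $s<(4r-6)/(4r+3)$. Later \citet{BB} raised the exponent for $r=2$ from $2/11$ to $6/(13+\sqrt{142})$, and \citet{BBN} used this in their study of Onsager-type conservation laws for \eqref{RVM}. The energy gives \eqref{extra} only for $r=1$, so all of these results are conditional. An unconditional bound was found by \citet{Kunze}, who showed that one of the terms in the representation formula of \citet{GS} is bounded in $L^{2+\delta}$ for some $\delta>0$. This term does not contain the acceleration of the particles.

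Very recently \citet{OAI} proved global regularity for smooth data with $f(0)$ of compact support. That argument bounds the largest momentum in the support of $f$, a quantity that is infinite for the data considered here.

In this paper we remove the assumption \eqref{extra}, along with any regularity of the initial field. We show in Theorem \ref{main} that
\begin{equation}\label{goal}
\sup_{0\le t\le T}\|(E,B)(t)-(E,B)_{\rm free}(t)\|_{H^s}\le C\qquad\mbox{for every}\quad s<1/24.
\end{equation}
This holds for every weak solution with bounded $f$, bounded energy, and bounded energy flux through null hypersurfaces. The class includes the solutions of \citet{Rein}, so it contains a global solution for every initial condition with finite energy and bounded $f$. It also includes all those weak solutions that satisfy the local energy inequality. Our exponent is smaller than those obtained under \eqref{extra} with $r=2$, and we do not claim that it is optimal. The estimate is false for $s>1/4$.

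The size of the radiated field is measured by integrating a free wave along the trajectories of the particles. Along a straight line this integral cancels, so what matters is how much the trajectories bend. The bending is controlled by the field, the field by the frequency of close encounters between particles, and the close encounters by the bending. In Section \ref{sec:charge} we show that each passage around this loop improves the estimates, and in Section \ref{sec:smooth} we deduce \eqref{goal}.

Several of the ingredients are taken from earlier work. Integration by parts along trajectories goes back to \citet{GS} and underlies the result of \citet{BGP}. The use of the flux through light cones to control the Lorentz force follows \citet{LS}. Estimating signed impulses in order to limit changes of direction, and hence the time that particles spend near each other, is central to \citet{OAI}; we need an averaged form of this principle, which we prove by a different method. We count encounters with an interaction Morawetz functional in the manner of \citet{CKSTT}, and measure the field in the space-time norms of \citet{Bourgain} and \citet{KM}.

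\section{Weak solutions and the energy flux}

\subsection{Weak solutions of the Vlasov--Maxwell system}

We write $K=E+v\times B$ for the Lorentz force and $S=E\times B+\int pf\dd p$ for the energy current. For a unit vector $n$ we set
\begin{equation}\label{q}
q(t,x,n):=e-n\cdot S=\int p^0(1-v\cdot n)f\dd p+\tfrac12|E+n\times B|^2+\tfrac12(B\cdot n)^2.
\end{equation}

\begin{definition}[Weak Solution with Bounded Flux]\label{def}
A weak solution on $[0,T]$ is a triple $(f,E,B)$ that satisfies \eqref{RVM} in the sense of distributions and for which, for some $M$,
$$
0\le f\le M\qquad\mbox{and}\qquad\int_{\R^3}e(t,x)\dd x\le M\quad\mbox{for almost every }t.
$$
It has bounded flux if, in addition,
\begin{equation}\label{flux}
\int_0^T\int_{\{x:\,|t-\zeta(x)|\le w\}}q(t,x,\nabla\zeta(x))\dd x\dd t\le2Mw
\end{equation}
for every $w>0$ and every Lipschitz function $\zeta$ with $|\nabla\zeta|=1$ almost everywhere.
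\end{definition}

We always take the representative that is weakly continuous in time, so that the first two bounds hold for every $t$. We will use \eqref{flux} only for null planes, $\zeta=t_0+x\cdot n$, and light cones, $\zeta=t_0\pm|x-x_0|$.

Suppose that $0\le f_0\in L^\infty$, that $(f_0,E_0,B_0)$ has finite energy, and that $\nabla\cdot E_0=\int f_0\dd p$ and $\nabla\cdot B_0=0$. \citet{Rein} obtains a global weak solution with these data as follows. Let $d_\eps$ be an even mollifier at scale $\eps$. In the evolution equations in \eqref{RVM}, replace the field acting on the particles by $d_\eps\star(E,B)$ and the current by $d_\eps\star j$. For suitably smoothed data this system has global smooth solutions $(f^\eps,E^\eps,B^\eps)$, with $\|f^\eps\|_{L^\infty}$ and the energy bounded uniformly in $\eps$ and $t$, and a subsequence converges weakly to a weak solution of \eqref{RVM}.

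\begin{lemma}\label{exist}
Every weak solution that satisfies $\partial_te+\nabla\cdot S\le0$ in the sense of distributions has bounded flux. So does every solution obtained by Rein's construction.
\end{lemma}

\begin{proof}
Let $\psi$ be the function of $t-\zeta(x)$ that equals $1$ below $-w$, equals $0$ above $w$, and is affine in between. Then
$$
e\,\partial_t\psi+S\cdot\nabla\psi=-\frac1{2w}\,q(t,x,\nabla\zeta)\,\one_{\{|t-\zeta|\le w\}}.
$$
Since $|S|\le e\in L^\infty(0,T;L^1)$ we can test the local energy inequality with $\psi$ between almost every pair of times, which gives \eqref{flux}.

The regularised solutions satisfy
$$
\partial_te^\eps+\nabla\cdot S^\eps=j^\eps\cdot(d_\eps\star E^\eps)-(d_\eps\star j^\eps)\cdot E^\eps.
$$
As $d_\eps$ is even, the integral in $x$ of the right-hand side against $\psi$ is bounded by
$$
C\frac\eps w\|E^\eps\|_{L^2}\big\|d_\eps\star|j^\eps|\big\|_{L^2}\le C\frac{\eps^{1/4}}w\|E^\eps\|_{L^2}\|j^\eps\|_{L^{4/3}}.
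$$
So they satisfy \eqref{flux} up to an error that tends to zero for fixed $w$. By \eqref{q} the left-hand side of \eqref{flux} is weakly lower semicontinuous, and we can pass to the limit.
\end{proof}

From now on we fix a weak solution with bounded flux. Constants may depend on $M$ and $T$, but not otherwise on the solution.

\subsection{Trajectories}

The superposition principle \citep[Theorem 3.4]{AC} states that a finite non-negative solution $\mu_t$ of a continuity equation, with velocity field $b(t,z)$ such that $\iint|b|/(1+|z|)\dd\mu_t\dd t<\infty$, is the family of time marginals of a measure carried by the integral curves of $b$. It applies to the Vlasov equation, because $\int f/p^0\dd p\le Ce^{1/2}$ is bounded in $L^2$. Thus there is a measure $\nu$ on absolutely continuous curves $(X,P)\colon[0,T]\to\R^6$ such that
$$
\dot X=v(P),\qquad\dot P=K(t,X,P),
$$
and the image of $\nu$ under evaluation at time $t$ is $f(t)\dd x\dd p$. We do not need $\nu$ to be unique. For functions of a time and a trajectory we write $\|\cdot\|_r$ for the norm in $L^r(\!\dd t\dd\nu)$.

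\subsection{Dyadic decompositions}

We use three dyadic parameters: a momentum $\gamma\ge1$, a frequency $\lambda\ge1$, and an angle $\theta\le1$. We write $A\la A'$ to mean that $A\le C_\eps(\gamma\lambda)^\eps A'$ for every $\eps>0$, omitting $\gamma$ or $\lambda$ if it does not occur in the statement.

Let $f_\gamma$ be the restriction of $f$ to the region $p^0\sim\gamma$, that is $\gamma/C\le p^0\le C\gamma$, and let $\rho_\gamma=\int f_\gamma\dd p$. Our estimates hold for any fixed choice of $C$. At each time
\begin{equation}\label{basic}
\|\rho_\gamma\|_{L^1}\lesssim\gamma^{-1},\qquad\|\rho_\gamma\|_{L^\infty}\lesssim\gamma^3,\qquad\|\rho_\gamma\|_{L^2}\lesssim\gamma.
\end{equation}
Close encounters are measured by
$$
z_\gamma(t):=\iint\frac{\rho_\gamma(t,x)\rho_\gamma(t,y)}{|x-y|^2}\dd x\dd y,\qquad Z_\gamma:=\int_0^Tz_\gamma(t)\dd t.
$$
Since $z_\gamma^{1/2}$ is a multiple of $\|\rho_\gamma\|_{\dot H^{-1/2}}$, a bound $Z_\gamma\la\gamma^{2b}$ for one choice of $C\ge2$ implies the same bound for any other. Splitting the integrals at $|x-y|=\gamma^{-4/3}$ and using \eqref{basic} we find
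\begin{equation}\label{trivial}
\sup_x\int\frac{\rho_\gamma(t,y)}{|x-y|}\dd y\lesssim\gamma^{1/3}\qquad\mbox{and}\qquad Z_\gamma\lesssim\gamma^{2/3}.
\end{equation}

Let $\Pi_\lambda$ denote the Littlewood--Paley projections in $x$, with $\Pi_1$ covering all the low frequencies. Put $D=-\ri\nabla$ and $\omega=\xi/|\xi|$. We split $E=E_\parallel+E_\perp$ into a gradient and a divergence-free part, do the same for $j$, and set $U=E_\perp-(D/|D|)\times B$. Then $E_\perp=\re U$, $B=\re((D/|D|)\times U)$, and
\begin{equation}\label{U}
(\partial_t+\ri|D|)U=-j_\perp.
\end{equation}
As $U$ is divergence free the force can be written as
\begin{equation}\label{force}
K=E_\parallel+\re\big(k(D,p)U\big),\qquad k(\xi,p)\hat U=(1-v\cdot\omega)\hat U+\big((v-\omega)\cdot\hat U\big)\omega.
\end{equation}

The angle enters through the condition $1-v\cdot\omega\sim\theta^2$. The identity
\begin{equation}\label{angle}
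2(1-v\cdot\omega)=|v-\omega|^2+(p^0)^{-2}
\end{equation}
shows that this implies $|v-\omega|\lesssim\theta$, and that when $p^0\sim\gamma$ only the $O(\log2\gamma)$ angles $\theta\gtrsim1/\gamma$ occur. For such $\theta$ and any vector $v_0$,
\begin{equation}\label{cap}
\big|\{p:\ p^0\sim\gamma,\ |v-v_0|\lesssim\theta\}\big|\lesssim\gamma^3\theta^2.
\end{equation}
Seen from a particle, a wave of frequency $\lambda$ at angle $\theta$ oscillates at the rate
$$
\Omega:=\lambda\theta^2.
$$

For given $\lambda$ and $\theta$ let $\Sy(p)$ be the set of smooth functions $m(\xi)$ that are supported where $|\xi|\sim\lambda$ and $1-v\cdot\omega\sim\theta^2$ and satisfy, in polar coordinates $\xi=r\omega$,
$$
|(r\partial_r)^i\nabla_\omega^lm|\le\theta^{-l}\qquad\mbox{for}\quad i+l\le N.
$$
The integer $N$ is taken large, depending on the $\eps$ in the estimate being proved. We say that $m(\xi,p)$ is a \emph{symbol of type} $(\gamma,\lambda,\theta)$ if it is supported where $p^0\sim\gamma$ and, for each $N$, the components of $m(\cdot,p)$ and $\gamma\theta\nabla_pm(\cdot,p)$ lie in a fixed multiple of $\Sy(p)$.

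By \eqref{angle}, $\nabla_p(v\cdot\omega)=(\omega-(v\cdot\omega)v)/p^0$ has size $O(\theta/\gamma)$. It follows that the product of smooth dyadic cutoffs in $p^0$, $|\xi|$, and $(1-v\cdot\omega)^{1/2}$ is a symbol of type $(\gamma,\lambda,\theta)$, and that the type is preserved under multiplication by $(v-\omega)/\theta$ and by $[(1-v\cdot\omega)/\theta^2]^{\pm1}$. In particular each dyadic piece of $k$ is $\theta$ times such a symbol. If $m$ has type $(\gamma,\lambda,\theta)$ then so does $m_1:=\ri\Omega m/(|\xi|(1-v\cdot\omega))$, and
\begin{equation}\label{primitive}
m(D,p)\ex^{-\ri t|D|}\phi=\Omega^{-1}(\partial_t+v\cdot\nabla_x)\,m_1(D,p)\ex^{-\ri t|D|}\phi.
\end{equation}

\section{Estimates for waves at the positions of the particles}

In order to treat all symbols at once we define, for $\phi\in L^2(\R^3)$,
$$
\phi^*(x,p):=\sup_{m\in\Sy(p)}|m(D)\phi(x)|.
$$
This depends on $\lambda$ and $\theta$. To bound it we may replace the supremum by a measurable choice of $m$ at each point. This gives a linear operator $\mathcal T$, and for free waves the kernel of $\mathcal T\mathcal T^*$ is a multiple of
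$$
\mathcal K(t,x)=\int\ex^{\ri(x\cdot\xi-t|\xi|)}m(\xi)\overline{m'(\xi)}\dd\xi,\qquad m\in\Sy(p),\quad m'\in\Sy(p').
$$
Note that $\mathcal K=0$ unless $|v-v'|\lesssim\theta$, where $v'=v(p')$. We begin with estimates at a fixed time.

\begin{lemma}\label{fixed}
For every $t\in[0,T]$ and $\phi\in L^2$,
\begin{align}
\iint f_\gamma(t)\,(\phi^*)^2\dd x\dd p&\lesssim\gamma^3\theta^2\|\phi\|_{L^2}^2,\label{F2}\\
\iint f_\gamma(t)\,\phi^*\dd x\dd p&\lesssim\min\Big\{\gamma\theta,\ \frac{\lambda^{3/2}\theta}\gamma,\ (\lambda z_\gamma(t))^{1/2}\Big\}\|\phi\|_{L^2}.\label{F1}
\end{align}
\end{lemma}

\begin{proof}
Let $n$ be a unit vector with $|n-v|\lesssim\theta$. The elements of $\Sy(p)$ are bump functions adapted to a box of dimensions $\lambda\times\lambda\theta\times\lambda\theta$ with long side along $n$, so
$$
|\mathcal K(0,x)|\lesssim\lambda^3\theta^2\big(1+\lambda|x\cdot n|+\lambda\theta|x|\big)^{-4}.
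$$
The right-hand side has integral $O(1)$, and \eqref{F2} follows from Schur's test and \eqref{cap}. The first bound in \eqref{F1} follows from \eqref{F2} by the Cauchy--Schwarz inequality, and the second from $\phi^*\lesssim\lambda^{3/2}\theta\|\phi\|_{L^2}$. Finally $|\mathcal K(0,x)|\lesssim\lambda|x|^{-2}$, so $\|\mathcal T^*f_\gamma\|_{L^2}^2\lesssim\lambda z_\gamma$, which gives the third.
\end{proof}

The geometric mean of the first two bounds in \eqref{F1} is $\theta\lambda^{3/4}$, a fact that we will use several times.

To make use of the flux we need to locate $\mathcal K$ when $t>0$. Call a unit vector $n$ \emph{admissible} for $(p,p')$ if $1-v\cdot n\sim1-v'\cdot n\sim\theta^2$. If $c$ is small then by \eqref{angle} every $n$ within $c\theta$ of a direction in the support of $m\overline{m'}$ is admissible. Let $\mathcal N$ be a maximal $c\theta$-separated subset of the unit sphere. At most $O(1)$ elements of $\mathcal N$ satisfy $1-v\cdot n\sim\theta^2$ for a given $p$.

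\begin{lemma}\label{kernel}
Let $\Omega\ge1$ and $\eps>0$. If $0\le t\le\lambda^\eps/\Omega$ then
$$
|\mathcal K(t,x)|\lesssim_\eps1+\lambda^3\theta^2\sum_{\substack{n\in\mathcal N\\ \text{admissible}}}\one\big\{|t-x\cdot n|\le\lambda^{2\eps-1},\ |x\times n|\le\lambda^{2\eps-1}/\theta\big\},
$$
and if $t>\lambda^\eps/\Omega$ then
$$
|\mathcal K(t,x)|\lesssim_\eps1+\frac{\lambda^2}t\,\one\big\{\big||x|-t\big|\le\lambda^{\eps-1},\ x/|x|\mbox{ is admissible}\big\}.
$$
\end{lemma}

\begin{proof}
We may assume that $\lambda$ is large. In the first case choose $n\in\mathcal N$ within $c\theta$ of a direction in the support, and write the phase as $(x-tn)\cdot\xi-t(|\xi|-\xi\cdot n)$. After rescaling the box to unit size, each derivative of the second term is $O(t\Omega)=O(\lambda^\eps)$. Outside the stated set every integration by parts against the first term therefore gains $\lambda^{-\eps}$.

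In the second case we use the decomposition of \citet{SSS} into sectors of angle $(\lambda t)^{-1/2}\le\theta$, with $(\lambda t)^{-1/2}$-separated axes $n'$. On each sector the rescaled derivatives of $t(|\xi|-\xi\cdot n')$ are $O(1)$, so
$$
|\mathcal K(t,x)|\lesssim\frac{\lambda^2}t\sum_{n'}\big(1+\lambda|t-x\cdot n'|+(\lambda/t)^{1/2}|x\times n'|\big)^{-N}.
$$
The sum is bounded, and the right-hand side is $O(1)$ unless one of the brackets is at most $\lambda^{\eps/4}$. In that event $||x|-t|\lesssim\lambda^{\eps/2-1}$ and $|x/|x|-n'|\lesssim\lambda^{\eps/4}(\lambda t)^{-1/2}\le\lambda^{-\eps/4}\theta$.
\end{proof}

The next lemma is the only place where \eqref{flux} is used.

\begin{lemma}\label{waves}
If $\Omega\ge1$ and $u(t)=\ex^{-\ri t|D|}\phi$ then
\begin{align}
\int_0^T\!\!\iint f_\gamma\,(u^*)^2\dd x\dd p\dd t&\la\lambda\gamma^{1/3}\|\phi\|_{L^2}^2,\label{W2}\\
\int_0^T\!\!\iint f_\gamma\,|K|\,u^*\dd x\dd p\dd t&\la\gamma\Omega\min\{1,\gamma^3/\lambda\}\|\phi\|_{L^2}.\label{WK}
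\end{align}
\end{lemma}

\begin{proof}
Write $y=(t,x)$ and $y'=(t',x')$, and let $\rho^n(y)$ be the integral of $f_\gamma$ over those $p$ with $1-v\cdot n\sim\theta^2$. By \eqref{cap} and \eqref{q},
\begin{equation}\label{rhon}
\rho^n\lesssim\gamma^3\theta^2,\qquad\rho^n\lesssim\frac{q(\cdot,n)}{\gamma\theta^2},\qquad\rho^n\lesssim\frac e\gamma.
\end{equation}
We split $\mathcal K(y-y')$ into a short-time part, $|t-t'|\le\lambda^\eps/\Omega$, for which we put $\ell=1/\Omega$, and long-time parts $|t-t'|\sim\ell$ with $\ell$ dyadic. Lemma \ref{kernel} bounds each part by $C\lambda^2/\ell$ on a layer of thickness $\la1/\lambda$ about a null plane or a light cone, up to an error $O(1)$. In a long-time part with $t>t'$ the admissible direction is $n=(x-x')/|x-x'|$. This is the vector $\nabla\zeta$ in \eqref{flux} both for the forward cone from $y'$, at the point $y$, and for the backward cone from $y$, at the point $y'$. So \eqref{flux} may be applied in either variable. The case $t<t'$ is symmetric.

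For \eqref{W2} we fix $(y,p)$ and integrate $|\mathcal K|f_\gamma$ in $(y',p')$. The relevant set of $y'$ has measure $\la\ell^3\theta^2/\lambda$. By the first two bounds in \eqref{rhon}, each part contributes
$$
\la\frac{\lambda^2}\ell\min\Big\{\frac1{\lambda\gamma\theta^2},\ \frac{\gamma^3\theta^4\ell^3}\lambda\Big\}\le\frac\lambda\ell\,(\gamma\theta^2)^{-2/3}(\gamma^3\theta^4\ell^3)^{1/3}=\lambda\gamma^{1/3}.
$$
There are $O(\log2\lambda)$ parts and the error contributes $O(1/\gamma)$, so Schur's test gives \eqref{W2}.

For \eqref{WK} we estimate $\|\mathcal T^*(|K|f_\gamma)\|_{L^2}^2$. If $n$ is admissible then
$$
|K|\le|E+n\times B|+|v-n||B|\lesssim G^n:=\big(q(\cdot,n)+\theta^2e\big)^{1/2}.
$$
After integrating in $p$ and $p'$ we are left with
\begin{equation}\label{AMGM}
(G^n\rho^n)(y)\,(G^n\rho^n)(y')\le G^n(y)^2\rho^n(y')^2+G^n(y')^2\rho^n(y)^2.
\end{equation}
From \eqref{rhon} we have $(\rho^n)^2\lesssim\gamma^2\min\{q(\cdot,n),\theta^2e\}$, so \eqref{AMGM} is bounded by a multiple of
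$$
\gamma^2\theta^2\big(q(y,n)e(y')+e(y)q(y',n)\big).
$$
In a long-time part we integrate $q$ first, using \eqref{flux}, and then $e$. The result is $\la\gamma^2\theta^2\lambda/\ell$, and the sum over $\ell\gtrsim1/\Omega$ is $\la\gamma^2\Omega^2$.

In the short-time part we use \eqref{AMGM} directly. For each $n\in\mathcal N$ the integral of $(G^n)^2$ over the layer is $\la1/\lambda+\theta^2/\Omega=2/\lambda$, while
$$
\sum_{n\in\mathcal N}\int(\rho^n)^2\dd y\lesssim\gamma^3\theta^2\int\rho_\gamma\dd y\lesssim\gamma^2\theta^2.
$$
This part is therefore $\la\lambda^3\theta^2\cdot\lambda^{-1}\cdot\gamma^2\theta^2=\gamma^2\Omega^2$. The error contributes $\||K|f_\gamma\|_{L^1}^2\lesssim\gamma^2$, by \eqref{basic}. This proves the bound $\gamma\Omega$.

Finally $\iint f_\gamma|K|^2\dd x\dd p\lesssim\gamma^3$, so \eqref{F2} gives the alternative bound $\gamma^3\theta=\gamma\Omega\cdot\gamma^2/(\lambda\theta)$. Since $\theta\gtrsim1/\gamma$ this completes the proof.
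\end{proof}

\section{A space-time bound for the charge density}\label{sec:charge}

We will show that $Z_\gamma\la1$. Throughout this section we suppose that
\begin{equation}\label{hyp}
Z_\gamma\la\gamma^{2b}\qquad\mbox{for all }\gamma,
\end{equation}
for some $b\in[0,1/3]$. By \eqref{trivial} this is true for $b=1/3$. We draw consequences first for the field and then for the trajectories, and from these we obtain \eqref{hyp} with a smaller value of $b$.

\subsection{The field}

For $\lambda\ge2$ and $t\in[0,T]$ let
$$
V_\lambda(t)=\ex^{\ri t|D|}\Pi_\lambda U(t),\qquad h(t)=\ex^{\ri t|D|}\Pi_\lambda j_\perp(t).
$$
By \eqref{U}, $\partial_tV_\lambda=-h$. Since $j$ is bounded in $L^{4/3}$ we have $\|h(t)\|_{L^2}\lesssim\lambda^{3/4}$, so $V_\lambda$ is Lipschitz into $L^2$. The projection onto divergence-free fields annihilates $\omega$, which allows us to replace $v$ by $v-\omega$ in $j_\perp$. Hence $h=\sum_{\gamma,\theta}h_{\gamma\theta}$, where
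\begin{equation}\label{hdual}
\langle\phi,h_{\gamma\theta}(t)\rangle=\theta\int g(t,X(t),P(t))\dd\nu,\qquad g(t,x,p)=m(D,p)\ex^{-\ri t|D|}\phi(x),
\end{equation}
and $m$ is a symbol of type $(\gamma,\lambda,\theta)$.

We extend $h$ by zero outside $[0,T]$, and extend $V_\lambda$ continuously by constants. Then we set $\Psi_\lambda=\eta V_\lambda$, where $\eta\in C_c^\infty(\R)$ equals $1$ near $[0,T]$. In the rest of this section a hat denotes the Fourier transform in time, with dual variable $\sigma$.

\begin{lemma}\label{field}
If \eqref{hyp} holds then
\begin{equation}\label{fieldbound}
\lambda^{1/2}\|\Pi_\lambda E_\parallel\|_{L^2(0,T;L^2)}+\|\Psi_\lambda\|_{H^{1/2}(\R;L^2)}+\int_\R\|\hat\Psi_\lambda(\sigma)\|_{L^2}\dd\sigma\la\lambda^b.
\end{equation}
\end{lemma}

\begin{proof}
Put $a_\gamma=\min\{Z_\gamma^{1/2},\lambda/\gamma\}$. Using the first bound for $\gamma\le\lambda$ and the second for $\gamma>\lambda$ shows that $\sum_{\gamma,\theta}a_\gamma\la\lambda^b$. By \eqref{F1} and duality,
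\begin{equation}\label{hL2}
\|\Pi_\lambda\rho\|_{L^2(0,T;L^2)}\lesssim\lambda^{1/2}\sum_{\gamma,\theta}a_\gamma,\qquad\|h_{\gamma\theta}\|_{L^2(0,T;L^2)}\lesssim\theta\lambda^{1/2}a_\gamma=\Omega^{1/2}a_\gamma.
\end{equation}
The first of these bounds $\Pi_\lambda E_\parallel$, since $\nabla\cdot E_\parallel=\rho$.

Next we claim that for every $R\ge1$
\begin{equation}\label{hR}
\Big(\int_{|\sigma|\le R}\|\hat h(\sigma)\|_{L^2}^2\dd\sigma\Big)^{1/2}\la\lambda^bR^{1/2}.
\end{equation}
The pieces with $\gamma>\lambda^{3/2}$ have a sum that is bounded in $L^\infty(0,T;L^2)$, by the second bound in \eqref{F1}. The pieces with $\Omega\le R$ are covered by \eqref{hL2}. There remain $O(\log^2\lambda)$ pieces, all with $\Omega>R$. For these we use \eqref{primitive}: if $g_1=m_1(D,p)\ex^{-\ri t|D|}\phi$ then along a trajectory
$$
g=\Omega^{-1}\Big(\frac{\rm d}{{\rm d}t}g_1-K\cdot\nabla_pg_1\Big).
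$$
We substitute this in \eqref{hdual} and integrate by parts in time, which writes $\hat h_{\gamma\theta}(\sigma)$ as the sum of three terms. The boundary term has norm $\lesssim\theta\Omega^{-1}\cdot\theta\lambda^{3/4}\le1$, by \eqref{F1}. The term containing $K$ has norm $\la\theta\Omega^{-1}(\gamma\theta)^{-1}\gamma\Omega=1$, by \eqref{WK}. The last is $\ri\sigma$ times the Fourier transform of a function whose norm in $L^2(0,T;L^2)$ is $\lesssim\Omega^{-1/2}a_\gamma$, as in \eqref{hL2}. Since $R\Omega^{-1/2}\le R^{1/2}$, each piece contributes $\la(1+a_\gamma)R^{1/2}$, and \eqref{hR} follows.

Now use \eqref{hR} for dyadic $R\le\lambda^2$, and the bound $\|h\|_{L^2(\R;L^2)}\lesssim\lambda^{3/4}$ for $|\sigma|>\lambda^2$. For small $\eps>0$ this gives $\|h\|_{H^{-1/2+\eps}(\R;L^2)}\lesssim_\eps\lambda^{b+3\eps}$. We have $\partial_t\Psi_\lambda=\eta'V_\lambda-h$, and $\|V_\lambda(t)\|_{L^2}\lesssim1$ by the energy bound. Therefore $\|\Psi_\lambda\|_{H^{1/2+\eps}(\R;L^2)}\lesssim_\eps\lambda^{b+3\eps}$, and this norm controls the last two terms in \eqref{fieldbound}.
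\end{proof}

\subsection{The momentum along a trajectory}

The rapidly oscillating part of the force may be large, but its integral is small. We now separate this part from the rest.

\begin{lemma}\label{traj}
Suppose that \eqref{hyp} holds. Let $H(p)$ be smooth and supported where $p^0\sim\gamma$, with $|\nabla^iH|\lesssim\gamma^{-i}$ for $i\le2$, and let $\Lambda\ge1$. Then along $\nu$-almost every trajectory
$$
H(P(t))=Y(t)+\delta(t),\qquad\dot Y=r_1+r_2,
$$
where $Y$ is absolutely continuous, the functions $\delta$, $r_1$, and $r_2$ vanish when $P(t)\notin\supp H$, and, uniformly in $\Lambda$,
\begin{equation}\label{trajbound}
\|r_1\|_1\la\gamma^{3b-1},\qquad\Lambda^{-1/2}\|r_2\|_2+\Lambda^{1/2}\|\delta\|_2\la\gamma^{8b/3-5/6}.
\end{equation}
\end{lemma}

\begin{proof}
The derivative of $H(P(t))$ is $K\cdot\nabla H$, which we decompose using \eqref{force}. The part that comes from $\Pi_1(E,B)$ is $O(\gamma^{-2})$ in the norm $\|\cdot\|_1$. Since $\rho_\gamma$ is bounded in $L^2$, the same is true of the part that comes from all frequencies above $\lambda_0$, provided that $\lambda_0$ is large enough. We put both parts in $r_1$. All the sums below are then finite, and our bounds will not depend on $\lambda_0$.

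What remains is a sum over $\lambda$ and $\theta$ of terms of the two forms
$$
\gamma^{-1}m(D,p)\Pi_\lambda E_\parallel\qquad\mbox{and}\qquad\gamma^{-1}\theta\re\big(m(D,p)\ex^{-\ri t|D|}\Psi_\lambda\big),
$$
with symbols $m$ of type $(\gamma,\lambda,\theta)$ that vanish for $p\notin\supp H$. Write $\Psi_\lambda=\Psi^<+\Psi^>$, where $\Psi^<$ is the part with $|\sigma|\le\Omega$ if $\Omega\ge1$, and $\Psi^<=0$ otherwise. By Lemma \ref{field} the three functions
\begin{equation}\label{three}
\Pi_\lambda E_\parallel,\qquad\theta\,\ex^{-\ri t|D|}\Psi^>,\qquad\theta\Omega^{-1}\ex^{-\ri t|D|}\partial_t\Psi^<
\end{equation}
have norm $\la\lambda^{b-1/2}$ in $L^2(0,T;L^2)$. If $\phi$ is any one of them then \eqref{F1} and \eqref{hyp} give
\begin{equation}\label{r1a}
\|\gamma^{-1}m(D,p)\phi\|_1\la\gamma^{-1}\lambda^b\min\{\gamma^b,\gamma\lambda^{-1/2}\}.
\end{equation}
Splitting the sum at $\lambda=\gamma^2$ shows that these bounds add up to $\la\gamma^{3b-1}$. We put the terms containing $E_\parallel$ and $\Psi^>$ in $r_1$.

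Now let $u=\ex^{-\ri t|D|}\Psi^<$. This is a superposition of the modulated free waves $\ex^{\ri\sigma t}\ex^{-\ri t|D|}\hat\Psi_\lambda(\sigma)$, so by Minkowski's inequality and \eqref{fieldbound} we can apply Lemma \ref{waves} to $u$, with $\lambda^b$ in place of $\|\phi\|_{L^2}$. From \eqref{W2} and \eqref{F2} we obtain
\begin{equation}\label{r2a}
\|\gamma^{-1}\theta\,m(D,p)u\|_2\la\gamma^{-5/6}\Omega^{1/2}\lambda^b\min\{1,\gamma^{4/3}\lambda^{-1/2}\}.
\end{equation}
Let $r_2$ be the sum of the terms containing $u$ for which $\Omega\le\Lambda$, and let
$$
\delta=\sum_{\Omega>\Lambda}\gamma^{-1}\theta\Omega^{-1}\re\big(m_1(D,p)u\big),
$$
evaluated along the trajectory. Summing \eqref{r2a}, with the sum split at $\lambda=\gamma^{8/3}$, gives the bounds on $r_2$ and $\delta$.

By \eqref{primitive} the derivative of $\delta$ is the sum of the terms containing $u$ for which $\Omega>\Lambda$, plus two errors, which we subtract from $r_1$. The first error involves the third function in \eqref{three}, and is bounded by \eqref{r1a}. The second is the sum of the terms $\gamma^{-1}\theta\Omega^{-1}K\cdot\re(\nabla_pm_1(D,p)u)$. By \eqref{WK} each of these has norm
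$$
\la\gamma^{-1}\lambda^b\min\{1,\gamma^3/\lambda\}
$$
in $\|\cdot\|_1$, and their sum is again $\la\gamma^{3b-1}$.
\end{proof}

\subsection{Counting close encounters}

\begin{lemma}\label{improve}
If \eqref{hyp} holds for some $b\in[0,1/3]$ then it holds for $8b/9$.
\end{lemma}

\begin{proof}
Choose smooth cutoffs $w$ and $w_1$ at scale $\gamma$, supported where $p^0\sim\gamma$, such that $w=1$ on the region that defines $f_\gamma$ and $w_1=1$ on $\supp w$. Apply Lemma \ref{traj} to $w$ and to $w_1v$, with $\Lambda=\gamma^{2/3+16b/9}$, to obtain
$$
w(P)=Y_0+\delta_0,\qquad(w_1v)(P)=Y_1+\delta_1.
$$
Put $Y=(Y_0,Y_1)$, $\delta=(\delta_0,\delta_1)$, and $W=\gamma^{32b/9}$. By \eqref{basic} we have $\|r_2\|_1\lesssim\gamma^{-1/2}\|r_2\|_2$, and so
\begin{equation}\label{WD}
\|\dot Y\|_1\la W\gamma^{-1},\qquad\|\delta\|_2^2\la W\gamma^{-7/3}.
\end{equation}
Let $\chi$ be the point of $[0,1]$ nearest to $Y_0$, and let $\bar v$ be the point of the closed unit ball nearest to $Y_1$. Then $\chi=0$ unless $P\in\supp w$, and in that case $|\bar v-v|\le|\delta|$. Where $w(P)=1$ we have either $\chi\ge1/2$ or $|\delta|\ge1/2$.

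For $r>0$ let $\psi(x)=(r^2+|x|^2)^{1/2}$. Its gradient is bounded by $1$, and its Hessian $A$ satisfies
$$
\frac cr\one_{\{|x|\le r\}}I\le A(x)\le\frac1{|x|}I.
$$
For two trajectories, the second marked by a prime, consider
$$
\mathcal M=\chi\chi'\,\nabla\psi(X-X')\cdot(\bar v-\bar v').
$$
Its derivative is $\chi\chi'(v-v')\cdot A(\bar v-\bar v')+O(|\dot Y|\chi'+|\dot Y'|\chi)$. Since $A\ge0$,
$$
\chi\chi'(v-v')\cdot A(\bar v-\bar v')\ge\tfrac12\chi\chi'(v-v')\cdot A(v-v')-C\chi\chi'\frac{|\delta|^2+|\delta'|^2}{|X-X'|}.
$$
We integrate with respect to $\!\dd t\dd\nu\dd\nu'$. The values of $\mathcal M$ at $t=0$ and $t=T$ contribute $O(\gamma^{-2})$. By \eqref{basic}, \eqref{trivial}, and \eqref{WD} the error terms contribute
$$
\lesssim\gamma^{-1}\|\dot Y\|_1+\gamma^{1/3}\|\delta\|_2^2\la W\gamma^{-2}.
$$
The integral of $r^{-1}\one_{\{|X-X'|\le r\}}$ over the pairs with $w(P)=w(P')=1$ and $\max\{|\delta|,|\delta'|\}\ge1/2$ is also $\lesssim\gamma^{1/3}\|\delta\|_2^2$. Therefore, uniformly in $r$,
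\begin{equation}\label{mor}
\int_0^T\!\!\int_{|x-x'|\le r}|v-v'|^2f_\gamma(t,x,p)f_\gamma(t,x',p')\dd x\dd p\dd x'\dd p'\dd t\la\frac{rW}{\gamma^2}.
\end{equation}

Now divide the integral that defines $Z_\gamma$ into the regions $|x-x'|\sim r$, $|v-v'|\sim\alpha$, with $r$ and $\alpha\ge1/\gamma$ dyadic. By \eqref{cap} and \eqref{mor} each region contributes
$$
\la\min\Big\{\gamma^2\alpha^2r,\ \frac W{\gamma^2\alpha^2r}\Big\}.
$$
The sum over $r$ is $\la W^{1/2}$, and there are $O(\log2\gamma)$ values of $\alpha$. The pairs with $|v-v'|\le1/\gamma$ contribute $\lesssim\sum_r\min\{r,\gamma^{-2}r^{-2}\}\lesssim1$. Hence $Z_\gamma\la W^{1/2}=\gamma^{16b/9}$.
\end{proof}

\begin{theorem}\label{charge}
For a weak solution with bounded flux we have $Z_\gamma\la1$. The estimates \eqref{fieldbound} and \eqref{trajbound} hold with $b=0$, and $E_\parallel\in L^2(0,T;H^s)$ for every $s<1/2$.
\end{theorem}

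\begin{proof}
Starting from $b=1/3$, finitely many applications of Lemma \ref{improve} give \eqref{hyp} for any prescribed $b>0$. This is the statement $Z_\gamma\la1$. The rest follows from Lemmas \ref{field} and \ref{traj}.
\end{proof}

\section{Smoothing of the field}\label{sec:smooth}

We now estimate the radiation $\int_0^{t_1}h_{\gamma\theta}\dd t$. Differentiating the momentum, as we did in Lemma \ref{field}, shows only that this is $\la1$. To do better we compare each trajectory with its tangent line over a time of order $1/\Omega$, so that only \emph{increments} of the momentum appear.

\begin{lemma}\label{incr}
If $\Omega\ge1$ then for every $t_1\in[0,T]$
\begin{equation}\label{incrbound}
\Big\|\int_0^{t_1}h_{\gamma\theta}\dd t\Big\|_{L^2}^2\la\lambda^{-1/2}+\frac1\Omega\Big(\frac\theta\gamma+\gamma^{-5/3}\Big)\min\{\gamma^3\theta^2,\lambda\gamma^{1/3}\}.
\end{equation}
\end{lemma}

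\begin{proof}
Take $\|\phi\|_{L^2}=1$, and let $m$ and $g$ be as in \eqref{hdual}. Choose a smooth cutoff $w$ at scale $\gamma$, supported where $p^0\sim\gamma$, that equals $1$ within distance $c\gamma$ of the $p$-support of $m$. Along a trajectory set
$$
\Phi(t)=w(P(t))\,(\ex^{-\ri t|D|}\phi)^*(X(t),P(t)).
$$
By Lemmas \ref{fixed} and \ref{waves},
\begin{equation}\label{Phi}
\sup_t\int\Phi(t)\dd\nu\lesssim\theta\lambda^{3/4},\qquad\|\Phi\|_2^2\la\min\{\gamma^3\theta^2,\lambda\gamma^{1/3}\}.
\end{equation}

For $t-\tau\in[0,T]$ define
$$
G(t,\tau)=g\big(t,\ X(t-\tau)+\tau v(P(t-\tau)),\ P(t-\tau)\big).
$$
Our task is to bound $\theta\int\!\int_0^{t_1}G(t,0)\dd t\dd\nu$. For fixed $t'$ the value $G(t'+\tau,\tau)$ is obtained from $G(t',0)$ by multiplying the symbol by $\ex^{-\ri\tau|\xi|(1-v\cdot\omega)}$. This has two consequences. First, with $L:=1+\Omega|\tau|$,
\begin{equation}\label{Gsize}
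|G(t,\tau)|\lesssim L^N\Phi(t-\tau).
\end{equation}
Second, $\tau\mapsto G(t'+\tau,\tau)$ contains only frequencies of size $\sim\Omega$. Let $\kappa$ be a Schwartz function with integral $1$ whose Fourier transform is supported close enough to the origin, and put $\kappa_\Omega(\tau)=\Omega\kappa(\Omega\tau)$. Then $\int\kappa_\Omega(\tau)G(t'+\tau,\tau)\dd\tau=0$. Integrating this over $t'\in[0,t_1]$ we obtain
\begin{equation}\label{identity}
\int_0^{t_1}G(t,0)\dd t=\int_\R\kappa_\Omega(\tau)\Big[\int_0^{t_1}G(t,0)\dd t-\int_\tau^{t_1+\tau}G(t,\tau)\dd t\Big]\dd\tau.
\end{equation}
The times $t$ that lie in only one of the two intervals form a set of length at most $2|\tau|$. By \eqref{Phi} and \eqref{Gsize} they contribute $\lesssim\theta\Omega^{-1}\cdot\theta\lambda^{3/4}=\lambda^{-1/4}$ to the quantity that we are estimating.

Suppose then that both $t$ and $t-\tau$ lie in $[0,t_1]$, and let $J$ be the interval between them. Put $H(p)=w(p)\,(1,p/\gamma)$ and
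$$
d(t')=\frac{|H(P(t'))-H(P(t-\tau))|}\theta,\qquad Q=d(t)+\Big(\frac1{|\tau|}\int_Jd(t')^2\dd t'\Big)^{1/2}.
$$
We claim that
\begin{equation}\label{claim}
|G(t,\tau)-G(t,0)|\lesssim L^{N+1}\min\{1,Q\}\big(\Phi(t)+\Phi(t-\tau)\big).
\end{equation}
If $LQ$ exceeds a small constant $c_0$ this follows from \eqref{Gsize}. So assume that $LQ\le c_0$, and that at least one of $p=P(t)$ and $p'=P(t-\tau)$ lies in the support of $m$, since otherwise the left-hand side vanishes. Whenever $w(p_1)=1$ we have
$$
\min\{1,|p_1-p_2|/\gamma\}\lesssim|H(p_1)-H(p_2)|\qquad\mbox{for all }p_2.
$$
Hence $|p-p'|\lesssim\gamma\theta Q$ and $w(p)=w(p')=1$. The same inequality shows that the velocities $v'=v(p')$ and $v''=v(P(t'))$, for $t'\in J$, satisfy $|v'-v''|\lesssim\theta d(t')$. Moreover
$$
|v'\cdot(v'-v'')|=\tfrac12\big||v'-v''|^2+|v'|^2-|v''|^2\big|\lesssim\theta^2\big(d(t')+d(t')^2\big).
$$
Indeed, if $\theta d(t')$ is small then $|v'|^2-|v''|^2=O(\gamma^{-2}\theta d(t'))$, because $|v|^2=1-(p^0)^{-2}$, and $\gamma^{-2}\lesssim\theta^2$; otherwise the right-hand side is $\gtrsim1$. The displacement
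$$
x_0:=X(t-\tau)+\tau v'-X(t)=\int_{t-\tau}^t(v'-v'')\dd t'
$$
therefore satisfies
$$
\lambda|x_0\cdot v'|+\lambda\theta|x_0|\lesssim\Omega|\tau|(Q+Q^2)\lesssim LQ.
$$
Together with the bound on $|p-p'|$ this shows that $\ex^{\ri x_0\cdot\xi}m(\xi,p')-m(\xi,p)$ lies in $CLQ\,\Sy(p)$. This is the symbol of $G(t,\tau)-G(t,0)$, so \eqref{claim} is proved.

Now apply Lemma \ref{traj} to $H$, with $\Lambda=\Omega$ and, by Theorem \ref{charge}, with $b=0$. Using $\min\{1,a\}^2\le a$ for the contribution of $r_1$, we have
$$
\min\{1,Q\}^2\lesssim\frac1\theta\int_J|r_1|+\frac1{\theta^2}\Big(|\tau|\int_J|r_2|^2+|\delta(t)|^2+|\delta(t-\tau)|^2+\frac1{|\tau|}\int_J|\delta|^2\Big).
$$
By Fubini's Theorem and \eqref{trajbound},
$$
\iint\min\{1,Q\}^2\dd t\dd\nu\lesssim\frac{|\tau|}\theta\|r_1\|_1+\frac{\tau^2\|r_2\|_2^2+\|\delta\|_2^2}{\theta^2}\la\frac{L^2}{\Omega\theta^2}\Big(\frac\theta\gamma+\gamma^{-5/3}\Big).
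$$
We insert \eqref{claim} in \eqref{identity} and use the Cauchy--Schwarz inequality, this bound, and \eqref{Phi}. The powers of $L$ are absorbed by $\kappa_\Omega$, and \eqref{incrbound} follows.
\end{proof}

We can now prove the main result. Recall that $(E,B)_{\rm free}$ is the solution of the vacuum Maxwell equations with initial data $(E_\perp(0),B(0))$.

\begin{theorem}\label{main}
Let $(f,E,B)$ be a weak solution of \eqref{RVM} on $[0,T]$ with bounded flux. Then for every $s<1/24$
$$
(E,B)-(E,B)_{\rm free}\in C([0,T];H^s(\R^3)),
$$
with a norm that is bounded in terms of $s$, $T$, and $M$.
\end{theorem}

\begin{proof}
Each dyadic piece of the difference is continuous into $L^2$, and the lowest is bounded by the energy. Since $\rho$ is bounded in $L^{4/3}$ we have $\|\Pi_\lambda E_\parallel(t)\|_{L^2}\lesssim\lambda^{-1/4}$. By \eqref{U} it is therefore enough to show that for $\lambda\ge2$, uniformly in $t_1$,
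$$
\sum_{\gamma,\theta}I_{\gamma\theta}\la\lambda^{-1/24},\qquad\mbox{where}\quad I_{\gamma\theta}:=\Big\|\int_0^{t_1}h_{\gamma\theta}\dd t\Big\|_{L^2}.
$$
From \eqref{hdual} and \eqref{F1},
\begin{equation}\label{easy}
I_{\gamma\theta}\lesssim\theta^2\min\{\gamma,\lambda^{3/2}/\gamma\}\le\Omega\lambda^{-1/4}.
\end{equation}
So the terms with $\gamma>\lambda^2$ add up to $O(\lambda^{-1/2})$. There are $O(\log^2\lambda)$ other terms, and we bound these individually. Those with $\Omega<1$ are $O(\lambda^{-1/4})$ by \eqref{easy}, so let $\Omega\ge1$.

If $\theta\le\gamma^{-2/3}$ then \eqref{incrbound} and \eqref{easy} give
$$
I_{\gamma\theta}^2\la\lambda^{-1/2}+\min\{\gamma^{4/3}/\lambda,\ \gamma^{-2/3}\}\lesssim\lambda^{-1/3}.
$$
If $\theta>\gamma^{-2/3}$ we combine \eqref{incrbound} with the bound $I_{\gamma\theta}^2\la\theta^2\gamma^{-1}\cdot\lambda\gamma^{1/3}$, which follows from \eqref{hdual}, \eqref{basic}, and \eqref{W2}. This gives
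$$
I_{\gamma\theta}^2\la\lambda^{-1/2}+\min\Big\{\frac{\gamma^2\theta}\lambda,\ \frac1{\gamma^{2/3}\theta},\ \frac{\lambda\theta^2}{\gamma^{2/3}}\Big\}.
$$
The minimum is at most the weighted geometric mean
$$
\Big(\frac{\gamma^2\theta}\lambda\Big)^{1/4}\Big(\frac1{\gamma^{2/3}\theta}\Big)^{7/12}\Big(\frac{\lambda\theta^2}{\gamma^{2/3}}\Big)^{1/6}=\lambda^{-1/12},
$$
and so $I_{\gamma\theta}\la\lambda^{-1/24}$ in every case.
\end{proof}

In particular, fractional regularity of the kind found by \citet{BGP} holds without their assumption \eqref{extra}.

\begin{corollary}
Let $0<s<1/24$. Suppose that $(f_0,E_0,B_0)$ has finite energy and satisfies the divergence constraints, with $0\le f_0\in L^\infty$ and $E_0,B_0\in H^s$. Then \eqref{RVM} has a global weak solution with these data such that, for every $T$,
$$
(E,B)\in C([0,T];H^s(\R^3))\cap H^s((0,T)\times\R^3).
$$
\end{corollary}

\begin{proof}
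The vacuum evolution preserves $H^s$, so the first inclusion follows from Lemma \ref{exist} and Theorem \ref{main}. Since $j$ is bounded in $H^{-3/4}$, Maxwell's equations show that $\partial_t(E,B)$ is bounded in $H^{s-1}$. The second inclusion follows by interpolation.
\end{proof}

The theorem also shows that the plasma cannot create oscillations or concentrations in the field that were absent initially.

\begin{corollary}
Consider a sequence of weak solutions on $[0,T]$ with bounded flux and a common value of $M$. If the initial fields converge in $L^2$ then the fields are relatively compact in $C([0,T];L^2_{\rm loc})$.
\end{corollary}

\begin{proof}
The free fields converge in $C([0,T];L^2)$. The remainders are bounded in $C([0,T];H^s)$ for some $s>0$, and their time derivatives are bounded in $L^\infty(0,T;H^{-1})$. Now use the theorems of Rellich and Arzel\`a--Ascoli.
\end{proof}

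Theorem \ref{main} cannot hold for any $s>1/4$. To see this take
$$
f_0=\sum_{i\ge1}i^{-2}\,\one\{|p|\le2^i,\ |x|\le2^{-4i/3}\},\qquad E_0=\nabla\Delta^{-1}\rho_0,\qquad B_0=0.
$$
Then $f_0$ is bounded, the energy is finite, and $(E,B)_{\rm free}=0$. For $1/4<s<1$ the norm of $\rho_0$ in $H^{s-1}$ is at least that of its $i$th term, since the Bessel kernel is positive, and this is comparable to $i^{-2}2^{i(4s-1)/3}$. So $E_0\notin H^s$.

\section{Conclusion}

We have shown that a bound on the distribution function, together with bounds on the energy and its flux through null hypersurfaces, is enough for the field generated by a relativistic plasma to have almost $1/24$ of a derivative in $L^2$. No additional moments or integrability of $f$ are needed, and solutions with these properties exist globally for all data with finite energy and bounded $f$. Our argument does not determine the best exponent, which lies between $1/24$ and $1/4$, and it does not apply to weak solutions for which \eqref{flux} fails, if there are any.

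\end{document}
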